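\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\GK}{\mathcal{G}_K}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}

\title{A short proof of the phase transition in biased graph processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased graph process $\GK$ adds edges to $n$ vertices one at a time. A missing edge has weight $1$ if both its ends are isolated, and weight $K$ otherwise. Amir, Gurel-Gurevich, Lubetzky and Singer showed that its giant component appears at the time $t_c(K)$ at which the solution of a differential equation blows up, with $t_c(0)=\frac32$ and $t_c(K)\sim 4/\sqrt{3K}$ as $K\to\infty$.

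We give a short, self-contained proof. Both phases follow from one drift inequality for an exponential moment of the component sizes, and the asymptotics follow from dominated convergence. The further assertion of those authors, that $t_c$ decreases on all of $[0,\infty)$, is false: we show that $t_c(K)=\frac32+\frac14K\ln\frac1K+O(K)$ as $K\to0$. We prove that $t_c$ is strictly decreasing on $[\frac12,\infty)$.
\end{abstract}

\section{Introduction}

\subsection{The biased process and earlier proofs}

Erd\H{o}s and R\'enyi \cite{ER} discovered that when uniformly random edges are added to $n$ vertices, the largest component grows from logarithmic to linear size at about $n/2$ edges. Bohman and Kravitz \cite{BK} and Spencer and Wormald \cite{SW} located the same transition for bounded-size Achlioptas processes, in which the choice of an edge depends on the current graph. It occurs when the limiting mean component size diverges.

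Amir, Gurel-Gurevich, Lubetzky and Singer \cite{AGLS} proved the corresponding theorem for a process suggested by Benjamini, in which edges between isolated vertices have a different weight from the rest (see \cite{AL} for a variant). Their proof compares the process with time-stretched Erd\H{o}s--R\'enyi processes by a max-flow coupling. It then runs an induction over short time intervals, alternating between Wormald's differential equation theorem and a theorem of \cite{SW} on adding random edges to a graph with exponential component tails. The last theorem, which rests on branching processes, supplies both the logarithmic bound and the giant.

Later work on Achlioptas processes gives finer information by substantial means. Janson and Spencer \cite{JS} use the theory of inhomogeneous random graphs. Riordan and Warnke \cite{RW1,RW2} couple explorations with branching processes. Kang and Riordan \cite{KR} count tree components, taking asymptotics from \cite{RW2} as an input.

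The proof given here uses no coupling, no branching process, no induction over time, and no earlier result on random graphs. Its probabilistic input is Doob's $L^2$ inequality. We follow the average of $\e^{\theta|\mathcal{C}_v|}$ over the vertices $v$, where $\mathcal{C}_v$ is the component of $v$ and $\theta$ solves a linear differential equation. A single one-sided estimate holds for both signs of $\theta$. For $\theta>0$ it keeps the components small, and for $\theta<0$ it forces them to become large.

Several ingredients are borrowed. Following a generating function along characteristics is classical for Smoluchowski's coagulation equation (see \cite{Aldous} for background), and the limiting generating function of an Achlioptas process is studied through its partial differential equation in \cite{KPS,DKP}. Continuous time is used for such processes in \cite{BBW}. The final step, which merges large components by counting cuts, goes back to \cite{ER}. Our contribution is to apply linearized characteristics directly to the finite graph, with a truncation which makes this work for both signs.

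\subsection{Notations and main results}

Fix $K\ge0$. The \emph{biased graph process} starts with $n$ vertices and no edges. Each step adds one missing edge, chosen with probability proportional to its weight, which is $1$ if both ends are isolated and $K$ otherwise. If at most one vertex is isolated, the choice is uniform. We write $\GK(t)$ for the graph after $\lfloor tn/2\rfloor$ steps. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

For a graph $G$, let $I(G)$ be the proportion of isolated vertices, and let $S(G)=\frac1n\sum_v|\mathcal{C}_v|$ be the \emph{susceptibility}. For $K>0$, define $y(t)$ and $z(t)$ by
\begin{align}
y'&=\frac{(1-y)K}{y^2+(1-y^2)K}-1, & y(0)&=1,\label{y-eq}\\
z'&=\frac{K}{y^2+(1-y^2)K}\,(z^2-1)+1, & z(0)&=1.\label{z-eq}
\end{align}
For $K=0$, put $y=1-t$ and $z=1+t$ on $[0,1]$, put $z=1/(\frac32-t)$ on $[1,\frac32)$, and let $t_c(0)=\frac32$.

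The next three statements are due to \cite{AGLS}. The third is the main theorem.

\begin{theorem}\label{I-thm}
Let $K,A>0$, or let $K=0$ and $A=1$. Then whp $|I(\GK(t))-y(t)|=O(n^{-1/4})$ uniformly for $t\in[0,A]$.
\end{theorem}

\begin{proposition}\label{z-prop}
For $K>0$, the solution $z$ exists on a bounded interval $[0,t_c(K))$ and tends to infinity at its right end. Moreover, $\sup_K t_c(K)<\infty$.
\end{proposition}

\begin{theorem}\label{S-thm}
Let $K\ge0$, $t_c=t_c(K)$ and $\epsilon>0$. The following hold whp.
\begin{enumerate}
\item Subcritical phase: uniformly for $t\in[0,t_c-\epsilon]$, we have $S(\GK(t))=z(t)+o(1)$, and all components of $\GK(t)$ have $O(\ln n)$ vertices.
\item Supercritical phase: $\GK(t_c+\epsilon)$ has a component with $\Omega(n)$ vertices, and so its susceptibility is $\Omega(n)$.
\end{enumerate}
\end{theorem}

The last theorem describes the critical time.

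\begin{theorem}\label{tc-thm}
The function $t_c$ is continuous on $[0,\infty)$ and has the following properties.
\begin{enumerate}
\item\label{large} As $K\to\infty$, $t_c(K)=(1+o(1))\,4/\sqrt{3K}$.
\item\label{mono} If $0<K_1<K_2$ and $K_1+K_2\ge1$, then $t_c(K_1)>t_c(K_2)$. In particular, $t_c$ is strictly decreasing on $[\frac12,\infty)$.
\item\label{small} For $0<K\le1$,
\[
\frac K4\ln\frac1K-6K\;\le\;t_c(K)-\frac32\;\le\;\frac K4\ln\Big(1+\frac1K\Big).
\]
\end{enumerate}
\end{theorem}

Theorem 1.4 of \cite{AGLS} asserts continuity, the value at $0$, part~\ref{large}, and strict decrease on the whole of $[0,\infty)$. We do not recover this last assertion in full, because it is false: part~\ref{small} gives $t_c(K)>t_c(0)$ for $0<K<\e^{-24}$. Remark~\ref{rem-error} locates the error.

Section~\ref{sec-iso} passes to continuous time and proves Theorem~\ref{I-thm}. Section~\ref{sec-susc} proves Proposition~\ref{z-prop} and Theorem~\ref{S-thm}. Theorem~\ref{tc-thm} is proved in Section~\ref{sec-crit}, and Section~\ref{sec-end} discusses what remains open. We assume $K>0$ except in Section~\ref{sec-zero}.

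\section{The isolation ratio in continuous time}\label{sec-iso}

\subsection{A continuous-time version of $\GK$}

Put $b=1-1/K$, $\kappa=\min\{1,1/K\}$ and $Q=\max\{1,1/K\}$. Let $H(s)$ be the Markov chain, started from the edgeless graph, in which a missing edge $f$ arrives at rate $\rho_f=(1-b)/n$ if both its ends are isolated, and at rate $\rho_f=1/n$ otherwise. The successive states of $H$ form exactly the biased process, and $\kappa/n\le\rho_f\le Q/n$.

Let $F(s,G)$ be Lipschitz in $s$, write $F(s)=F(s,H(s))$, and let $\Delta_fF$ be the change in $F$ caused by adding $f$. The \emph{drift} of $F$ is
\[
\D F=\partial_sF+\sum_f\rho_f\,\Delta_fF,
\]
defined for almost every $s$. We use the standard fact (see, e.g., \cite{DN}) that the compensated sum of jumps $M_F(s)=F(s)-F(0)-\int_0^s\D F$ is a martingale. For a bounded stopping time $\tau$, Doob's inequality reads
\begin{equation}\label{doob}
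\E\sup_{s\le\tau}M_F(s)^2\le4\,\E\int_0^\tau\sum_f\rho_f(\Delta_fF)^2\,ds.
\end{equation}

\subsection{Proof of Theorem \ref{I-thm}}

Define
\begin{equation}\label{Y-def}
Y(s)=\frac K{K+\e^s-1},\qquad w(s)=1-bY(s)^2,\qquad t(s)=\int_0^sw.
\end{equation}
Then $Y'=-Y+bY^2=1-Y-w$ and $\kappa\le w\le Q$. Since $1/w=K/(Y^2+(1-Y^2)K)$, the identity $dY/dt=(1-Y)/w-1$ is equation \eqref{y-eq}. Thus $Y(s)=y(t(s))$.

Let $I(s)=I(H(s))$ and let $m(s)$ be the number of edges of $H(s)$. Fix $T$. Counting edges of the two kinds gives
\[
\D I=-I+bI^2+O(1/n),\qquad \D(2m/n)=1-bI^2+O\big((n+m)/n^2\big).
\]
The total jump rate is at most $Qn/2$, so $\E m(T)=O(n)$. Both $I$ and $2m/n$ jump by at most $2/n$, so for both the right side of \eqref{doob}, with $\tau=T$, is $O(1/n)$. Gronwall's inequality gives the first of the following estimates, and integration then gives the second:
\begin{equation}\label{lln}
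\E\sup_{s\le T}|I(s)-Y(s)|=O(n^{-1/2}),\qquad
\E\sup_{s\le T}\Big|\frac{2m(s)}n-t(s)\Big|=O(n^{-1/2}).
\end{equation}

By Markov's inequality, whp both suprema are at most $n^{-1/4}$. Hence, if $A<t(T)$, then whp each graph $\GK(t_0)$ with $t_0\le A$ equals $H(s)$ for some $s\le T$ with $t(s)=t_0+O(n^{-1/4})$. As $y$ is Lipschitz, Theorem~\ref{I-thm} follows. \qed

\section{The susceptibility and the giant component}\label{sec-susc}

\subsection{Proof of Proposition \ref{z-prop}}

In terms of $Z(s)=z(t(s))$, equation \eqref{z-eq} becomes
\begin{equation}\label{Z-eq}
Z'=Z^2-1+w=Z^2-bY^2,\qquad Z(0)=1.
\end{equation}
So $Z$ increases and $Z'\ge\kappa Z^2$. It therefore blows up at some time $\sigma\le1/\kappa$, and $t_c=t(\sigma)$. The uniform bound on $t_c$, which we never use, follows from the continuity of $t_c$ on $[0,\infty)$ and its limit at infinity, both proved in Section~\ref{sec-crit}. \qed

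\medskip
We linearize \eqref{Z-eq} in the usual way. Let $u_\eta$ be the solution on $[0,\infty)$ of
\begin{equation}\label{u-eq}
u_\eta''=bY^2u_\eta,\qquad u_\eta(0)=1,\qquad u_\eta'(0)=-1-\eta.
\end{equation}
By uniqueness, every zero of $u_\eta$ is simple. The function $-u_0'/u_0$ solves \eqref{Z-eq}, so it equals $Z$, and $\sigma$ is the first zero of $u_0$. Consequently, for small $|\eta|$ the function $u_\eta$ has a first zero $\sigma_\eta$. As $\eta\to0$, we have $\sigma_\eta\to\sigma$, and $-u_\eta'/u_\eta\to Z$ uniformly on compact subsets of $[0,\sigma)$.

\subsection{An exponential moment of the component sizes}

Given a function $\theta=\theta(s)$, put
\[
B=n^{2/3},\qquad g(k)=\min\{\e^{\theta k},B\},\qquad
\Phi(s)=\frac1n\sum_C|C|\big(g(|C|)-1\big),
\]
where $C$ runs over the components of $H(s)$. Call $C$ \emph{light} if $\e^{\theta|C|}<B$, and \emph{heavy} otherwise. When $\theta<0$, all components are light.

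For small $\theta$ one expects $\Phi\approx\theta S\approx\theta Z$, and $\theta Z=-\theta'$ when $\theta$ is a multiple of $u_0$. The next lemma turns this into an inequality. Let
\[
\tau=\inf\{s:\Phi(s)\ge-\theta'(s)\}.
\]

\begin{lemma}\label{main-lemma}
Let $\eta\ne0$ be small. There is a constant $\lambda$ with $\lambda\eta>0$ such that $\theta=\lambda u_\eta$ satisfies $|\theta|\le\frac12$ on $[0,\sigma_\eta]$ and, for every fixed $T<\sigma_\eta$, whp $\tau>T$.
\end{lemma}

\begin{proof}
Choose $\lambda$ of the sign of $\eta$, so close to $0$ that $|\theta|\le\frac12$ on $[0,\sigma_\eta]$ and
\begin{equation}\label{lambda}
\e^\lambda-1-(1+\eta)\lambda+3|b|\int_0^{\sigma_\eta}\theta^2\,ds\le-\frac{\lambda\eta}2.
\end{equation}
This is possible because the left side is $-\lambda\eta+O(\lambda^2)$. Now fix $T<\sigma_\eta$. On $[0,T]$ the function $\theta$ has constant sign and is bounded away from $0$. Implicit constants below may depend on $K,\eta,\lambda,T$.

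\emph{The drift.} Let $\ell(C)=|C|\e^{\theta|C|}$ if $C$ is light and $\ell(C)=0$ otherwise, and put $\Lambda=\frac1n\sum_C|C|\ell(C)\ge0$. Then $\partial_s\Phi=\theta'\Lambda$ for almost every $s$. Merging $C$ with $C'$ changes $\Phi$ by $\frac1n\big(d(C,C')+d(C',C)\big)$, where
\[
d(C,C')=|C|\big(g(|C|+|C'|)-g(|C|)\big).
\]
We have
\begin{equation}\label{jump}
\begin{aligned}
0\le d(C,C')&\le\ell(C)\big(g(|C'|)-1\big)&&\text{if }\theta>0,\\
d(C,C')&=\ell(C)\big(g(|C'|)-1\big)&&\text{if }\theta<0.
\end{aligned}
\end{equation}
For the first line, note that $d(C,C')=0$ if $C$ is heavy, and that $g(i+j)\le g(i)g(j)$.

Two distinct components $C,C'$ merge at rate $|C||C'|/n$, less $b/n$ if both are single vertices. Summing \eqref{jump} over ordered pairs gives
\[
\D\Phi\le\theta'\Lambda+\Lambda\Phi-\frac1{n^2}\sum_C|C|^2\ell(C)\big(g(|C|)-1\big)
-bI\Big(I-\frac1n\Big)\e^\theta(\e^\theta-1).
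\]
The third term removes the pairs $C=C'$. If $\theta>0$, it is at most $0$. If $\theta<0$, it is $O(1/n)$, because $|C|\ell(C)$ is bounded.

Put $X=\Phi+\theta'$. Since $\theta''=bY^2\theta$, and $|\e^\theta(\e^\theta-1)-\theta|\le3\theta^2$ for $|\theta|\le\frac12$, we obtain
\begin{equation}\label{drift}
\D X\le\Lambda X+3|b|\theta^2+O\big(|I-Y|+1/n\big).
\end{equation}

\emph{The fluctuations.} Before time $\tau$ we have $-1\le\Phi<-\theta'$, so $\Phi=O(1)$. If $\theta>0$, light components have $O(\ln n)$ vertices. Hence $\Lambda=O((\Phi+1)\ln n)=O(\ln n)$, and each jump of $X$ is $O(B\ln n/n)$. If $\theta<0$, the same two bounds hold because $\ell$ is bounded. By \eqref{jump}, $\sum_f\rho_f|\Delta_fX|\le Q\Lambda|\Phi|$, and therefore
\[
\sum_f\rho_f(\Delta_fX)^2=O(n^{-1/3}\ln^2n)\qquad\text{before time }\tau\wedge T.
\]
By \eqref{doob}, $M_X(\tau\wedge T)\to0$ in probability.

Finally, integrate \eqref{drift} up to $\tau\wedge T$, dropping the term $\Lambda X\le0$. Since $X(0)=\e^\lambda-1-(1+\eta)\lambda$, the bounds \eqref{lambda} and \eqref{lln} show that whp $X(\tau\wedge T)\le-\lambda\eta/4<0$. If $\tau\le T$, however, then $X(\tau)\ge0$ by right-continuity.
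\end{proof}

\subsection{The subcritical phase}

Fix $T<\sigma$ with $t(T)>t_c-\epsilon$. By the last paragraph of Section~\ref{sec-iso}, it suffices to show that whp the components of $H(T)$ have $O(\ln n)$ vertices, and that $\sup_{s\le T}|S(H(s))-Z(s)|\to0$ in probability. Take $\eta>0$ so small that $T<\sigma_\eta$ and $T<\sigma_{-\eta}$.

\emph{The largest component.} Let $\theta>0$ be given by Lemma~\ref{main-lemma} for $\eta$. Before time $\tau\wedge T$, heavy components contain at most $n\Phi/(B-1)=O(n^{1/3})$ vertices in all, so edges between them arrive at rate $O(n^{-1/3})$. Let $\zeta$ be the first time that two heavy components merge. It follows that whp both $\tau$ and $\zeta$ exceed $T$.

Let $W(s)=\sum_C\e^{\theta|C|}$ for $s<\zeta$, and $W(s)=0$ for $s\ge\zeta$. Merging two heavy components decreases $W$. So does merging two isolated vertices, since $\e^\theta<2$. Any other merger involves a component $C$ and a light component $C'$. It has rate $|C||C'|/n$ and increases $W$ by at most $\e^{\theta|C|}(g(|C'|)-1)$. Thus, before time $\tau\wedge\zeta\wedge T$,
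\[
\D W\le(\theta'+\Phi)\sum_C|C|\e^{\theta|C|}\le0.
\]
Hence $\E W(\tau\wedge T)\le W(0)=O(n)$, and by Markov's inequality whp $\sum_C\e^{\theta|C|}\le n^2$ at time $T$. In that case every component of $H(T)$ has at most $2\ln n/\theta(T)$ vertices.

\emph{The susceptibility.} If $k=O(\ln n)$ and $n$ is large, then $g(k)-1\ge\theta k$ for either sign of $\theta$. So for each of the two functions $\theta$ that Lemma~\ref{main-lemma} gives for $\eta$ and $-\eta$, whp $\theta S\le\Phi<-\theta'$ throughout $[0,T]$. Dividing by $\theta$, we find that whp
\[
-\frac{u_{-\eta}'(s)}{u_{-\eta}(s)}<S(H(s))<-\frac{u_\eta'(s)}{u_\eta(s)}\qquad\text{for all }s\le T.
\]
Both bounds tend to $Z$ uniformly as $\eta\to0$. This proves part 1 of Theorem~\ref{S-thm}. \qed

\subsection{The supercritical phase}

Choose $\delta>0$ with $t(\sigma+2\delta)<t_c+\epsilon$, and a small $\eta<0$ with $\sigma_\eta<\sigma+\delta$. The function $\theta$ of Lemma~\ref{main-lemma} is negative up to its simple zero $\sigma_\eta$, so $\gamma=\theta'(\sigma_\eta)/5$ is positive. Put $k=1/(\kappa\delta\gamma^2)$, and fix $T<\sigma_\eta$ so close to $\sigma_\eta$ that $\theta'(T)\ge4\gamma$ and $k|\theta(T)|\le\gamma$. By the lemma, whp $H(T)$ satisfies
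\[
\frac1n\sum_v\big(1-\e^{\theta(T)|\mathcal{C}_v|}\big)=-\Phi(T)>4\gamma.
\]
The vertices with $|\mathcal{C}_v|\le k$ contribute at most $\gamma$ to this average. So the set $U$ of the other vertices has size at least $3\gamma n$, and it is the union of at most $n/k$ components. Condition on such a graph $H(T)$.

Suppose that every component of $H(T+\delta)$ has fewer than $\gamma n$ vertices. Collect these components one by one until they cover at least $\gamma n$ vertices of $U$. This splits $U$ into two parts, each of size at least $\gamma n$ and each a union of components of $H(T)$, with no edge of $H(T+\delta)$ between them.

There are at most $2^{n/k}$ such splits. For each of them, crossing edges arrive at total rate at least $\kappa\gamma^2n$ until the first one appears. The probability that some split is not crossed by time $T+\delta$ is therefore at most
\[
2^{n/k}\e^{-\kappa\delta\gamma^2n}=(2/\e)^{n/k}\to0.
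\]
So whp $H(T+\delta)$ has a component with at least $\gamma n$ vertices. By \eqref{lln}, whp $H(T+\delta)\subseteq\GK(t_c+\epsilon)$, and then $S(\GK(t_c+\epsilon))\ge\gamma^2n$. This proves part 2 of Theorem~\ref{S-thm}. \qed

\subsection{The case $K=0$}\label{sec-zero}

The first $\lfloor n/2\rfloor$ steps build a matching. Thus $I=1-t+O(1/n)$ and $S=1+t+O(1/n)$ for $t\le1$. After that the edges are uniform, so the process is the chain $H$ with $b=0$ and $\kappa=Q=1$, started from this matching.

The proof above applies with $t(s)=1+s$ and $u_\eta(s)=1-(2+\eta)s$. Indeed, $I$ and $Y$ enter the drifts of $m$ and $X$ only with the factor $b$. The only other change is the initial value $X(0)=\e^{2\lambda}-1-(2+\eta)\lambda+O(1/n)$. Its main term is again $-\lambda\eta+O(\lambda^2)$, and it replaces the left side of \eqref{lambda}. We get $\sigma=\frac12$, $t(\sigma)=\frac32$ and $Z=2/(1-2s)=1/(\frac32-t)$, as required. \qed

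\section{Properties of the critical time}\label{sec-crit}

We now prove Theorem~\ref{tc-thm}. The coefficient in \eqref{u-eq} depends continuously on $K>0$, and the first zero $\sigma$ of $u_0$ is simple. Hence $\sigma$ and $t_c=t(\sigma)$ are continuous on $(0,\infty)$. Continuity at $0$ follows from part~\ref{small}.

For parts \ref{large} and \ref{mono} we remove the singularity by setting $q=(Z-1)/(Z+1)$. This function increases from $q(0)=0$ to $q(\sigma)=1$, and \eqref{Z-eq} gives
\begin{equation}\label{q-eq}
q'=2q+\tfrac12(1-q)^2w.
\end{equation}

\subsection{The behavior of $t_c(K)$ for $K\gg1$}

Since $K(1-Y)=Y(\e^s-1)$, we have $Kw=Y^2+Y(1+Y)(\e^s-1)$. Therefore
\begin{equation}\label{w-bounds}
Y^2(2\e^s-1)\le Kw\le2\e^s-1.
\end{equation}
Integrating \eqref{q-eq} gives, for $s\le\sigma$,
\begin{equation}\label{q-int}
K\e^{-2s}q(s)=\frac12\int_0^s\e^{-2x}(1-q(x))^2\,Kw(x)\,dx
\le\frac12\int_0^\infty\e^{-2x}(2\e^x-1)\,dx=\frac34.
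\end{equation}
Let $K\to\infty$. By \eqref{q-int}, $\sigma\to\infty$ and $q\to0$ pointwise. By \eqref{w-bounds}, $Kw(x)\to2\e^x-1$ pointwise. Dominated convergence in \eqref{q-int}, taken at $s=\sigma$, now yields $K\e^{-2\sigma}\to\frac34$.

Thus $\e^\sigma\sim\sqrt{4K/3}=o(K)$, and so $Y\to1$ uniformly on $[0,\sigma]$. Integrating \eqref{w-bounds}, we conclude that
\[
t_c=\int_0^\sigma w\sim\frac{2\e^\sigma}K\sim\frac4{\sqrt{3K}}.
\]
This proves part~\ref{large}. \qed

\subsection{Strict decrease of $t_c(K)$}

We use subscripts $1,2$ for the two parameters, and write $s_i(t)$ for the inverse of $t_i(s)$. By passing through $K=1$, we may assume that $K_1\ge1$ or $K_2\le1$. Put $c_i(t)=1/w_i(s_i(t))$. We claim that $c_1(t)<c_2(t)$ for all $t$.

Suppose that $K_1\ge1$. The right side of \eqref{y-eq} is nondecreasing in $K$ for $0<y\le1$, so $y_1(t)\le y_2(t)$. Also $0\le b_1<b_2$. The claim follows from $1/c_i=1-b_iy_i^2$.

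Suppose that $K_2\le1$. By \eqref{Y-def},
\[
w(s)=1+\frac{K(1-K)}{(K+\e^s-1)^2}.
\]
The hypothesis $K_1+K_2\ge1$ gives $K_1(1-K_1)\ge K_2(1-K_2)\ge0$. Hence $w_1>w_2$, and so $s_1(t)\le s_2(t)$. As $w_2$ is nonincreasing, $w_1(s_1)>w_2(s_1)\ge w_2(s_2)$, which is the claim.

Now regard $q_i$ as a function of $t$. By \eqref{q-eq}, $dq_i/dt=2c_iq_i+\frac12(1-q_i)^2$. On $[0,t^*]$, where $t^*=\min_it_c(K_i)$, the difference $p=q_2-q_1$ thus satisfies
\[
\frac{dp}{dt}=\Big(2c_1-1+\frac{q_1+q_2}2\Big)p+2(c_2-c_1)q_2,\qquad p(0)=0.
\]
The last term is positive for $t>0$, so $p(t^*)>0$. Hence $q_1(t^*)<1$, which means that $t_c(K_1)>t^*=t_c(K_2)$. This proves part~\ref{mono}. \qed

\subsection{The behavior of $t_c(K)$ for $K\ll1$}

Let $0<K\le1$, so that $\sigma\le1/\kappa=1$. Put $r=1/(Z+Y)$, which has $r(0)=\frac12$ and $r(\sigma)=0$. Since $(Z+Y)'=Z^2-Y$ and $Zr=1-Yr$,
\[
r'=-(Z^2-Y)r^2=-1+Y(r^2+2r)-Y^2r^2.
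\]
Add to this the identity $(t+Y)'=1-Y$ and integrate over $[0,\sigma]$. The result is the exact formula
\begin{equation}\label{exact}
t_c-\frac32=\int_0^\sigma Y(r^2+2r-1)\,ds-\int_0^\sigma Y^2r^2\,ds-Y(\sigma).
\end{equation}

The first expression for $r'$ lies in $[-1,0]$. Hence $\sigma\ge\frac12$ and $\max\{0,\frac12-s\}\le r\le\frac12$, and so
\[
\tfrac14-3s\le r^2+2r-1\le\tfrac14.
\]
From $K+s\le K+\e^s-1\le\e^s(K+s)$ and $\e^{-s}\ge1-s$ we get
\[
\frac K{K+s}-K\le Y\le\frac K{K+s}.
\]
The upper bound in part~\ref{small} now follows from \eqref{exact}, since $\int_0^\sigma Y\le K\ln(1+1/K)$. For the lower bound, we have
\[
\int_0^\sigma Y\ge\int_0^{1/2}Y\ge K\ln\frac1K-2K,\qquad
\int_0^\sigma sY\le K,\qquad\int_0^\sigma Y^2\le K,\qquad Y(\sigma)\le2K.
\]
So \eqref{exact} is at least $\frac14K\ln\frac1K-(\frac12+3+\frac14+2)K$. This proves part~\ref{small} and completes the proof of Theorem~\ref{tc-thm}. \qed

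\begin{remark}\label{rem-error}
For $K_1<K_2<1$, the monotonicity argument in Section 5.2 of the arXiv version of \cite{AGLS} differentiates $c=K/(y^2+(1-y^2)K)$. The formula obtained there has the factor $(1-y)c+1$ in place of $y'=(1-y)c-1$. The resulting conclusion, that $c$ increases with $K$ at every fixed time throughout this range, is incorrect.
\end{remark}

\section{Concluding remarks and open problems}\label{sec-end}

There is an informal explanation for the term $\frac14K\ln\frac1K$. When $K$ is small, about $nK\ln\frac1K$ isolated vertices attach to an isolated edge instead of pairing up. Each of these steps raises $nS$ by $4$. For $K=0$, the same step is in effect spent half on pairing two vertices and half on joining two isolated edges, which raises $nS$ by $1+4=5$. The susceptibility therefore lags by $K\ln\frac1K$, at a time when it grows at rate $4$.

Theorem~\ref{tc-thm} shows that $t_c$ attains its maximum at some $K^*\in(0,\frac12]$, and that this maximum exceeds $\frac32$. We have not determined the shape of $t_c$ on $(0,\frac12)$. It is natural to ask whether $t_c$ increases on $[0,K^*]$ and decreases on $[K^*,\infty)$.

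\end{document}
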